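\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dom}{\operatorname{D}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dqed}{\hfill$\diamond$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[A short proof of the Weyl theorem for limiting spectra]{A short proof of the Weyl theorem for spectral pollution in the Galerkin method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
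We give a short and self-contained proof of the theorem of Boulton, Boussa{\"\i}d and Lewin on the stability of the limiting essential spectrum in the Galerkin method. An explicit formula turns a singular Weyl sequence for one semi-bounded operator into a singular Weyl sequence for the other, and the error is controlled by the Cauchy--Schwarz inequality. The argument requires no density of the trial spaces, and it applies whenever the difference of the two quadratic forms is compact on their common domain.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a selfadjoint operator, bounded from below, on a Hilbert space $\cH$, and let $\cL=(\cL_n)_{n\in\N}$ be a sequence of finite dimensional subspaces of its form domain. The eigenvalues of the compressions $A_n$ of $A$ to $\cL_n$ may accumulate at points outside $\sigma(A)$, even when these subspaces fill out the form domain. This is known as \emph{spectral pollution}. It has been studied for abstract operators \cite{LevSha,LewSer,BMT}, as well as for Dirac and periodic Schr\"odinger operators \cite{LewSer,CEM}.

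Boulton, Boussa{\"\i}d and Lewin \cite{BBL} introduced the \emph{limiting essential spectrum} $\sigma_\ess(A,\cL)$ (Definition~\ref{def:ess}). For form-dense trial spaces, this set contains all the spurious points together with $\sigma_\ess(A)$. Their main result \cite[Theorem~11]{BBL} states that
\begin{equation}\label{eq:intro}
\sigma_\ess(A,\cL)=\sigma_\ess(B,\cL)
\end{equation}
when $B$ is semi-bounded with the same form domain and $(A-a)^{1/2}(B-a)^{-1/2}-1$ is compact for some $a$ below both spectra. The original proof passes to the resolvents, compressed to new trial spaces, by means of a mapping theorem \cite[Theorem~7]{BBL}. It also needs a description of $\sigma_\ess(A,\cL)$ as an intersection over finite rank perturbations, and its invariance under compact deformations of the trial spaces \cite[Lemmas~9 and~10]{BBL}. The latter rests in turn on a classification of singular Weyl sequences \cite[Proposition~5]{BBL}.

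Two later results are closely related. Strauss \cite[Theorem~2.3]{Strauss} proved a stability theorem for perturbations which need not be symmetric, but are compact from the form domain into $\cH$. The hypothesis of \cite{BBL} allows more singular perturbations (Example~\ref{ex:correction}). B\"ogli \cite[Theorem~2.12]{Bogli} obtained an analogue of \eqref{eq:intro} for general sequences of operators. Her hypotheses, discrete compactness and strong convergence, bear on the differences $(A_n-a)^{-1}-(B_n-a)^{-1}$, and would still have to be derived from those on $A$ and $B$.

In this note we prove \eqref{eq:intro} directly. Take $a=0$. If $x_k\in\cL_{n_k}$ is a singular Weyl sequence for $A$, we put
\begin{equation}\label{eq:intro_y}
y_k:=B_{n_k}^{-1}A_{n_k}x_k,
\qquad\text{so that}\qquad
(B_{n_k}-\lambda)y_k=(A_{n_k}-\lambda)x_k-\lambda(y_k-x_k).
\end{equation}
It only remains to see that $y_k-x_k\to0$, and one energy estimate does this. None of the results quoted above is used.

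The ingredients are familiar. The vector $y_k$ solves a Galerkin problem for the form of $B$, and the estimate is the usual one for a coercive form. Correcting by such a solution is in the spirit of the Ritz projections in \cite[Proposition~2]{BBL} and \cite{Strauss}. Applying a compression or its inverse to a singular sequence is the device behind \cite[Theorem~2.5]{Bogli}. Weak convergence of spurious states in the form domain appears in \cite[Proposition~2.1]{CEM}. Our contribution is the observation that \eqref{eq:intro_y} yields the whole theorem.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:main} contains the theorem and its complete proof. In Section~\ref{sec:forms} we note that the same proof works under a strictly weaker hypothesis.

\section{Limiting spectra in the form domain}\label{sec:def}

Scalar products are linear in the second argument. We write $\wto$ for weak convergence, $\to$ for norm convergence and $\cK(\cH)$ for the compact operators.

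Let $a<\inf\sigma(A)$. A \emph{Galerkin sequence} for $A$ is any sequence $\cL=(\cL_n)$ of finite dimensional subspaces of $\dom((A-a)^{1/2})$. The compression $A_n$ is the Hermitian operator on $\cL_n$ determined by
\begin{equation}\label{eq:compression}
\langle u,(A_n-a)v\rangle=\big\langle (A-a)^{1/2}u,(A-a)^{1/2}v\big\rangle
\qquad\forall u,v\in\cL_n.
\end{equation}
It does not depend on the choice of $a$. In \cite{BBL} the vector $A_nx$ is written $\pi_nAx$.

\begin{definition}[Limiting essential spectrum \cite{BBL}]\label{def:ess}
A \emph{singular $\cL$-Weyl sequence} for $A$ at $\lambda\in\R$ is a sequence $x_k\in\cL_{n_k}$, with $n_k\to\infty$, such that
\[
\|x_k\|=1,\qquad x_k\wto0,\qquad (A_{n_k}-\lambda)x_k\to0.
\]
The set of those $\lambda$ which admit such a sequence is denoted by $\sigma_\ess(A,\cL)$.
\end{definition}

\begin{remark}
The definition in \cite{BBL} also asks that $\lambda$ be a limit of eigenvalues of the compressions along a subsequence. This is automatic, because $A_{n_k}$ is Hermitian and so $\operatorname{dist}(\lambda,\sigma(A_{n_k}))\leq\|(A_{n_k}-\lambda)x_k\|$.\dqed
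\end{remark}

\section{Stability of the limiting essential spectrum}\label{sec:main}

We now state the theorem of Boulton, Boussa{\"\i}d and Lewin.

\begin{theorem}[Weyl theorem for the limiting essential spectrum]\label{thm:Weyl}
Let $A$ and $B$ be selfadjoint and bounded from below. Suppose that there is a number $a<\min\{\inf\sigma(A),\inf\sigma(B)\}$ for which
\begin{equation}\label{eq:domain}
\dom((A-a)^{1/2})=\dom((B-a)^{1/2})=:\cQ
\end{equation}
and
\begin{equation}\label{eq:compact}
K:=(A-a)^{1/2}\big((B-a)^{-1/2}-(A-a)^{-1/2}\big)\in\cK(\cH).
\end{equation}
Then $\sigma_\ess(A,\cL)=\sigma_\ess(B,\cL)$ for every Galerkin sequence $\cL$ in $\cQ$.
\end{theorem}

In \cite{BBL} the sequence $\cL$ is also required to be regular, meaning that each $f\in\cQ$ is a limit of vectors $f_n\in\cL_n$ in the form norms of $A$ and $B$. We do not need this assumption.

One might hope that a singular $\cL$-Weyl sequence for $A$ is already one for $B$. The following example shows why a correction is necessary.

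\begin{example}[A singular sequence which must be corrected]\label{ex:correction}
Let $(e_n^\pm)_{n\geq2}$ be an orthonormal basis of $\cH$ and $\cL_n=\Span\{e_j^\pm:j\leq n\}$. With blocks written in the bases $(e_n^-,e_n^+)$, let
\[
A^{1/2}=\bigoplus_{n\geq2}\begin{pmatrix}1&0\\0&n^2\end{pmatrix},
\qquad
B^{1/2}=\bigoplus_{n\geq2}\begin{pmatrix}1&1/n\\1/n&n^2\end{pmatrix}.
\]
Both operators are at least $1/2$ and their difference is compact, so \eqref{eq:domain} and \eqref{eq:compact} hold with $a=0$. The vectors $e_n^-$ form a singular $\cL$-Weyl sequence for $A$ at $\lambda=1$, whereas $\|(B_n-1)e_n^-\|\geq n$. Formula \eqref{eq:intro_y} replaces them by $y_n=e_n^--n^{-3}e_n^++O(n^{-4})$, and then $(B_n-1)y_n=O(n^{-3})$.\dqed
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:Weyl}]
After a translation we may assume that $a=0$, so that $A,B\geq c$ for some $c>0$. By \eqref{eq:domain}, the bounded operator $S:=1+K=A^{1/2}B^{-1/2}$ is a bijection of $\cH$. Hence $S^{-1}=1-KS^{-1}$ is bounded, and $G:=S^*-S^{-1}=K^*+KS^{-1}$ is compact. Since $A^{1/2}=SB^{1/2}$ on $\cQ$, \eqref{eq:compression} gives
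\begin{equation}\label{eq:key}
\langle u,(A_n-B_n)v\rangle=\big\langle B^{1/2}u,\,GA^{1/2}v\big\rangle
\qquad\forall u,v\in\cL_n.
\end{equation}
This is all that we shall use. By complex conjugation, \eqref{eq:key} remains true with $A$ and $B$ interchanged and $-G^*$ in place of $G$. It therefore suffices to prove that $\sigma_\ess(A,\cL)\subset\sigma_\ess(B,\cL)$.

Let $x_k\in\cL_{n_k}$ be a singular $\cL$-Weyl sequence for $A$ at $\lambda$. Then
\[
\|A^{1/2}x_k\|^2=\langle x_k,A_{n_k}x_k\rangle\to\lambda
\qquad\text{and}\qquad
\langle f,A^{1/2}x_k\rangle=\langle A^{1/2}f,x_k\rangle\to0
\]
for all $f$ in the dense subspace $\cQ$. Thus $A^{1/2}x_k\wto0$, and so $GA^{1/2}x_k\to0$.

As $B_{n_k}\geq c$, we can define $y_k:=B_{n_k}^{-1}A_{n_k}x_k\in\cL_{n_k}$. Put $z_k:=y_k-x_k$. By \eqref{eq:key},
\[
\|B^{1/2}z_k\|^2=\langle z_k,B_{n_k}z_k\rangle
=\langle z_k,(A_{n_k}-B_{n_k})x_k\rangle
=\big\langle B^{1/2}z_k,\,GA^{1/2}x_k\big\rangle,
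\]
whence $\sqrt{c}\,\|z_k\|\leq\|B^{1/2}z_k\|\leq\|GA^{1/2}x_k\|\to0$. It follows that $\|y_k\|\to1$, $y_k\wto0$ and
\[
(B_{n_k}-\lambda)y_k=(A_{n_k}-\lambda)x_k-\lambda z_k\to0.
\]
So $y_k/\|y_k\|$, for $k$ large, is a singular $\cL$-Weyl sequence for $B$ at $\lambda$.
\end{proof}

\section{Form-compact perturbations}\label{sec:forms}

This last section records a by-product of the proof. Under \eqref{eq:domain} alone, the closed graph theorem shows that $S=(A-a)^{1/2}(B-a)^{-1/2}$ and its inverse are bounded.

\begin{corollary}[Stability under form-compact perturbations]\label{cor:forms}
Theorem~\ref{thm:Weyl} remains valid if \eqref{eq:compact} is replaced by
\begin{equation}\label{eq:form_compact}
S^*S-1\in\cK(\cH).
\end{equation}
\end{corollary}

\begin{proof}
The operator $G=S^*-S^{-1}=(S^*S-1)S^{-1}$ is again compact and satisfies \eqref{eq:key}. The rest of the proof is unchanged.
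\end{proof}

Condition \eqref{eq:form_compact} says that the difference of the forms of $A$ and $B$ is compact on $\cQ$, equipped with the norm $\|(B-a)^{1/2}\cdot\|$. This is Birman's classical condition for the stability of the ordinary essential spectrum \cite{Birman}. It follows from \eqref{eq:compact}, since $S^*S-1=K+K^*+K^*K$. We show that the converse fails, using the well-known logarithmic growth of triangular truncation \cite{KwaPel}. See \cite{Mathias} for the related effect on matrix square roots.

\begin{example}[Condition \eqref{eq:form_compact} is strictly weaker than \eqref{eq:compact}]\label{ex:strict}
For $m\geq2$, let $X_m$ be the lower triangular $m\times m$ matrix with entries
\[
(X_m)_{jj}=\frac{j}{m^2},\qquad (X_m)_{jk}=\frac{i}{(j-k)\log m}\quad(j>k).
\]
The matrix with entries $i/(j-k)$ for $j\neq k$ and zero diagonal has norm at most $\pi$, being a section of the Toeplitz matrix with symbol $\theta-\pi$ on $(0,2\pi)$. Hence
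\[
\varepsilon_m:=\|X_m+X_m^*\|\leq\frac{\pi}{\log m}+\frac2m\to0.
\]
Testing $X_m$ on a constant vector, and adding up the norms of its diagonals, we get
\[
\frac{1}{m\log m}\sum_{d=1}^{m-1}\frac{m-d}{d}\leq\|X_m\|\leq\frac1m+\frac1{\log m}\sum_{d=1}^{m-1}\frac1d,
\]
so $\|X_m\|\to1$. Let $S_m:=e^{X_m}$. Differentiating $\|e^{tX_m}v\|^2$ in $t$, and expanding the exponential, we find respectively
\begin{equation}\label{eq:Sm}
e^{-\varepsilon_m}\leq S_m^*S_m\leq e^{\varepsilon_m},
\qquad
\|S_m-1\|\geq1+2\|X_m\|-e^{\|X_m\|}\to3-e>0.
\end{equation}

The eigenvalues $e^{j/m^2}$ of $S_m$ are distinct, so $S_m=V_mD_mV_m^{-1}$ with $D_m\geq1$ diagonal. Rescale $V_m$ so that $V_mV_m^*\geq m$, and define $A$ and $B$ on $\bigoplus_{m\geq2}\C^m$ by
\[
A^{1/2}=\bigoplus_{m\geq2}V_mD_mV_m^*,\qquad B^{1/2}=\bigoplus_{m\geq2}V_mV_m^*.
\]
The blocks of $S=A^{1/2}B^{-1/2}$ are the $S_m$. By \eqref{eq:Sm}, conditions \eqref{eq:domain} and \eqref{eq:form_compact} hold with $a=0$, but $S-1$ is not compact. Another choice of $a$ only changes $S$ by a compact operator, because the compactness of $A^{-1}$ and $B^{-1}$ implies that of $(A-a)^{1/2}A^{-1/2}-1$ and $B^{1/2}(B-a)^{-1/2}-1$. So \eqref{eq:compact} fails for every $a$. Adding a common direct summand to $A$ and $B$ gives such pairs with non-empty essential spectrum.\dqed
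\end{example}

\end{document}
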